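# The Vector Gaussian CEO Problem Under Quadratic Distortion: Generalized Degrees of Freedom and Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vector Gaussian Chief Executive Officer (CEO) problem under a constraint on the error covariance matrix. For almost every observation matrix, we determine its entire generalized degrees of freedom (GDoF) region, that is, the rate region to first order at high resolution. The numbers of agents and antennas are arbitrary, as are the exponents of the source variances, noise variances and distortions. The direct part aligns unwanted source components by means of modulo quantizers of blocklength one. The converse combines a Brascamp–Lieb inequality at each level of resolution with a proof that coding across levels does not help. One consequence is that Berger–Tung coding with Gaussian test channels can lose a factor approaching the source dimension. For two agents, we also give a log-determinant description of the rate region that is accurate to within a constant number of bits per source dimension for every instance. We prove that no such description exists for three agents, because the optimal rate then depends on whether a channel gain is rational.

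## I. Introduction

Consider $K$ agents that observe noisy linear measurements of a Gaussian vector $\mathbf X$. They describe these measurements separately to a decoder, the CEO, which must estimate $\mathbf X$ with error covariance at most $\mathbf D$. For a scalar source, the rate region was found by Oohama [2] and by Prabhakaran, Tse and Ramchandran [3]. It is achieved by Berger–Tung coding with Gaussian test channels. For vector sources, the outer bounds of [4], [5] meet this scheme only in special regimes.

Uğur, Estella Aguerri and Zaidi [1] solved the vector problem under logarithmic loss and under a determinant constraint. Gaussian test channels are optimal in both cases. These criteria leave the system designer free to choose which directions of $\mathbf X$ to describe, whereas a covariance constraint prescribes them. Two questions about the covariance constraint are recorded as open in [1]: what is the rate region, and are Gaussian codebooks optimal?

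### A. Main Contributions

Theorem 1 answers the first question to first order in the logarithm of the resolution, for almost every observation matrix. The region is a Minkowski sum of polyhedra, one for each level of resolution, and each polyhedron is described by dimensions of subspaces.

The answer to the second question is negative, by a large margin. Suppose that $K\ge d$ single-antenna agents observe a $d$-dimensional source and that the CEO wants one coordinate, with a distortion $D$ close to the noise variance. The optimal sum rate is asymptotic to
$$\frac{K}{K-d+1}\cdot\frac12\log\frac1D ,$$
while Gaussian test channels need $\frac d2\log\frac1D-O(1)$. With many agents, separate encoding therefore costs almost nothing over centralized encoding.

Two further results deal with all matrices, rather than almost all. Theorem 2 gives the two-agent region to within a constant gap. Theorem 3 shows that with three agents the exceptional set in Theorem 1 cannot be removed, and that no formula of the kind found in [1] can describe the region, even approximately.

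We do not determine the exact region at finite signal-to-noise ratio. For $K\ge3$, we also leave open the GDoF region on the exceptional set.

### B. Related Works

Following Körner and Marton [7], Krithivasan and Pradhan [8] showed that lattice codes can beat Gaussian Berger–Tung coding when the decoder wants the difference of two scalar sources. Constant-gap results for that problem appear in [9], [10], and related scaling laws for two relays appear in [11]. Theorem 2 extends the constant-gap results to vectors. It uses the two-stage architecture of Ahlswede and Han [12].

The closest precedents of Theorem 1 concern finite fields. The ratio $K/(K-d+1)$ is the cut-set bound for repairing an MDS code [13]. It is approached by interference alignment [14] and attained by subfield constructions [15]. Con and Tamo [16] approach it over prime fields with partitions into arithmetic progressions, which are discrete relatives of our quantizers.

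Most recently, Sun [17] found the minimum sum rate for computing a generic linear function over a finite field when all observations and the demand have the same dimension. His converse, like ours, compares the remaining entropy of the data with those of the observations. His problem corresponds to the symmetric sum rate at a single level of our model. Theorem 1 treats noisy real-valued sources, the whole region, unequal dimensions, and the interaction between levels.

Several of our tools are borrowed. Nearly invariant sets of monomials come from [18], [19]. Lemma 2 is an abstract form of Maldague's regularized Brascamp–Lieb inequality [21], and its proof follows the induction of Bennett, Carbery, Christ and Tao [20]. Lemma 3 uses Topkis's comparison argument [22]. Theorem 3 is modeled on the discontinuity that Etkin and Ordentlich [23] found for interference channels, and it uses an inequality from [24].

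### C. Outline and Notation

Section II defines the model, Section III states the results, and Section IV gives applications. The appendices contain the proofs of the theorems.

All variables are real and logarithms are binary. We write $\mathbf H_{\mathcal S}$ for the columns of $\mathbf H$ indexed by $\mathcal S$, and $\mathbb Q(\mathbf H_{\mathcal S})$ for the field generated by their entries. The determinant of $\mathbf A$ is $|\mathbf A|$. The distance from $x$ to the nearest integer is $\|x\|_{\mathbb T}$.

## II. Problem Formulation

The source $\mathbf X\in\mathbb R^d$ is observed through $n_y$ antennas:
$$\mathbf Y=\mathbf H\mathbf X+\mathbf N .$$
The antennas are partitioned among $K$ agents, and agent $k$ sees the subvector $\mathbf Y_k$. The entries of $\mathbf X$ and $\mathbf N$ are independent centered Gaussian variables, i.i.d. over time.

A source covariance and a distortion matrix can be diagonalized simultaneously, and each agent can diagonalize its own noise covariance. We therefore take all of them diagonal. With $\mathbf H$ fixed and $P\to\infty$, let
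$$\operatorname{Var}X_i=P^{2a_i},\qquad \mathbf D=\operatorname{diag}(P^{2b_i}),\qquad \operatorname{Var}N_\nu=P^{2c_\nu}.$$
The exponents are arbitrary real numbers with $b_i\le a_i$. Component $i$ is *wanted* if $b_i<a_i$. Unwanted components can also represent noise that is correlated across agents.

**Definition 1.** A code of blocklength $n$ and rates $(R_1,\dots,R_K)$ consists of messages $M_k=\phi_k(\mathbf Y_k^n)$, each taking at most $2^{nR_k}$ values, and an estimate $\hat{\mathbf X}^n$ computed from $M=(M_1,\dots,M_K)$. Its error matrix is
$$\frac1n\sum_{\tau=1}^n\mathbb E\big[(\mathbf X_\tau-\hat{\mathbf X}_\tau)(\mathbf X_\tau-\hat{\mathbf X}_\tau)^{\mathsf T}\big].$$

**Definition 2.** The GDoF region $\mathcal G^\star$ is the set of $r\in\mathbb R_+^K$ for which there are codes, indexed by $P$ and of any blocklengths, with $R_k\le(r_k+o(1))\log P$ and error matrix at most $P^{o(1)}\mathbf D$.

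The distortion condition is equivalent to requiring mean square error at most $P^{2b_i+o(1)}$ for each $X_i$.

We call $\mathbf H$ *generic* if the entries of its wanted columns are algebraically independent over the field generated by the other entries. For every choice of the unwanted columns, almost every choice of the wanted columns is generic.

## III. Main Results

### A. The GDoF Region

Think of level $t$ as the digits of magnitude $P^t$.

**Definition 3.** The demanded components, interfering components and usable antennas at level $t$ are
$$\mathcal D(t)=\{i:b_i<t<a_i\},\qquad \mathcal I(t)=\{i:t<b_i\},\qquad \mathcal A(t)=\{\nu:c_\nu<t\}.$$
A *selection* is a space of row vectors $U=U_1\oplus\dots\oplus U_K\subseteq\mathbb R^{n_y}$, where $U_k$ is supported on the usable antennas of agent $k$. Its *yield* is
$$e_t(U)=\dim\{u\in U:\ u\mathbf H_{\mathcal I(t)}=0\}.$$
Let $\mathcal G(t)$ be the set of $r\in\mathbb R_+^K$ for which some finitely supported random selection satisfies
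$$\mathbb E\dim U_k\le r_k\quad\text{for all }k,\qquad \mathbb E\,e_t(U)\ge|\mathcal D(t)| .$$

The dimensions take finitely many values, so $\mathcal G(t)$ is a polyhedron, possibly empty.

Let $t_0>\dots>t_J$ be the distinct values among the $a_i,b_i,c_\nu$, and put $\ell_j=t_{j-1}-t_j$. The objects in Definition 3 are constant on $(t_j,t_{j-1})$, which we call level $j$. We denote them by $\mathcal D_j,\mathcal I_j,\mathcal A_j,e_j,\mathcal G_j$, and set $m_j=|\mathcal D_j|$ and $s_j=|\mathcal I_j|$.

**Theorem 1.** *For every generic $\mathbf H$ and all exponents,*
$$\mathcal G^\star=\ell_1\mathcal G_1+\dots+\ell_J\mathcal G_J .$$
*Every point of this region is achieved by deterministic codes of blocklength one.*

*Proof.* See Appendix I for the converse and Appendix II for the direct part. ∎

**Remark 1.** The yield may exceed $d$. It counts interference-free combinations of the observations, even if these are dependent as real linear forms in $\mathbf X$. Dependent forms can still give different information modulo one. For example, when $\lambda$ is irrational, the phases of $\theta X$ and $\theta\lambda X$ act as two separate hashes of $X$.

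**Remark 2.** The quantizer outputs are admissible Berger–Tung auxiliary variables. The Berger–Tung bound with unrestricted test channels is therefore GDoF-optimal for generic $\mathbf H$. Decoder side information is also covered: treat it as an agent with $r_k=\infty$. The converse uses the rate of an agent only in (3) below.

### B. Two Agents: A Constant Gap for Every Instance

Let $(\mathbf X,\mathbf Y_1,\mathbf Y_2)$ be any centered jointly Gaussian vectors, with $\mathbf X\in\mathbb R^d$. Let $\mathbf D\succ\mathbf D_0:=\operatorname{Cov}(\mathbf X|\mathbf Y_1,\mathbf Y_2)$, and define
$$\mathbf Z=(\mathbf D-\mathbf D_0)^{-1/2}\,\mathbb E[\mathbf X|\mathbf Y_1,\mathbf Y_2],$$
$$\Gamma_0=\mathbf I+\operatorname{Cov}\mathbf Z,\qquad \Gamma_1=\mathbf I+\operatorname{Cov}(\mathbf Z|\mathbf Y_2),\qquad \Gamma_2=\mathbf I+\operatorname{Cov}(\mathbf Z|\mathbf Y_1).$$
Let $\mathcal P$ be the set of rate pairs satisfying
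$$R_1\ge\tfrac12\log|\Gamma_1|,\qquad R_2\ge\tfrac12\log|\Gamma_2|,\qquad R_1+R_2\ge\tfrac12\log\frac{|\Gamma_0|}{|\Gamma_1^{-1}+\Gamma_2^{-1}|}.$$

**Theorem 2.** *If $(R_1,R_2)$ is achievable with error matrix at most $\mathbf D$, then $(R_1+2d,R_2+2d)\in\mathcal P$. Conversely, if $(R_1,R_2)\in\mathcal P$, then $(R_1+4d,R_2+4d)$ is achievable.*

*Proof.* See Appendix III. ∎

### C. Three Agents: Dependence on Rationality

Let $X,S,N_1,N_2,N_3$ be independent standard Gaussian variables, and let
$$Y_k=S+\lambda_kX+N_k/P,\qquad(\lambda_1,\lambda_2,\lambda_3)=(0,1,\lambda),\qquad\lambda\notin\{0,1\}.$$
Let $R(\lambda,P,D)$ be the infimum sum rate for estimating $X$ with mean square error $D$. Let $r_\Sigma(\lambda)$ be the infimum of $r_1+r_2+r_3$ over the GDoF region for distortion $P^{-2+o(1)}$.

**Theorem 3.** *If $\lambda$ is irrational, then $r_\Sigma(\lambda)=3/2$. If $\lambda$ is rational, then $r_\Sigma(\lambda)>3/2$. The lower bounds hold along every sequence $P\to\infty$.*

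*Proof.* See Appendix IV. ∎

Call a function *definable* if it is first-order definable in $(\mathbb R,+,\cdot,<,\exp)$. This includes any expression built from finitely many arithmetic operations, log-determinants, matrix inequalities and finite-dimensional optimizations.

**Corollary 1.** *There is no definable $F(\lambda,P,D)$ such that, for each $\lambda$, the difference $F-R$ is bounded wherever $R$ is finite.*

*Proof.* Given such an $F$, consider the set of $\lambda\notin\{0,1\}$ with the following property: for every $\epsilon>0$,
$$F(\lambda,P,P^{-2+\epsilon})\le(3/2+\epsilon)\log P\quad\text{for all large }P.$$
This set is definable. By Theorem 3 and a diagonal argument, it is the set of irrational numbers. But Wilkie's theorem [25] says that every definable subset of $\mathbb R$ is a finite union of points and intervals. ∎

## IV. Applications

In this section, all entries of $\mathbf H$ are algebraically independent over $\mathbb Q$.

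### A. Single-Antenna Agents

Let $\mathbf X$ be standard Gaussian, and let $K\ge d$ agents have one antenna each, with noise variance $P^{-2}$. Component $i$ is required with distortion $P^{-2\alpha_i}$, where $1\ge\alpha_1\ge\dots\ge\alpha_d\ge\alpha_{d+1}=0$.

**Corollary 2.** *Let $\mathcal C_j$ be the set of $r\in\mathbb R_+^K$ for which the $K-d+j$ smallest of the numbers $\min(r_k,1)$ sum to at least $j$. Then $\mathcal G^\star=\sum_{j=1}^d(\alpha_j-\alpha_{j+1})\,\mathcal C_j+\mathbb R_+^K$, and*
$$\min_{r\in\mathcal G^\star}\sum_kr_k=\sum_{j=1}^d(\alpha_j-\alpha_{j+1})\frac{jK}{K-d+j}. \tag{1}$$

*Proof.* On $(-\alpha_j,-\alpha_{j+1})$, there are $j$ demanded components and $s=d-j$ interfering components. A selection is a set $\mathcal S$ of agents, and its yield is $(|\mathcal S|-s)^+$.

This yield is at most $|\mathcal S\cap\mathcal T|$ for every set $\mathcal T$ of $K-s$ agents. Its mean is therefore at most the sum of the $K-s$ smallest values of $\min(r_k,1)$. Equality holds for $\mathcal S=\{k:r_k>\theta\}$ with $\theta$ uniform on $[0,1]$. This identifies $\mathcal C_j$, and Theorem 1 gives the region. The sum over $\mathcal C_j$ is minimized at $r_k=j/(K-d+j)$. ∎

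As $K\to\infty$, the value (1) tends to the centralized value $\sum_i\alpha_i$.

### B. The Loss of Gaussian Test Channels

**Proposition 1.** *In the setting of Corollary 2, Berger–Tung coding with Gaussian test channels and time-sharing has $\sum_kr_k\ge d\alpha_1$. This remains true if each agent also observes $\mathbf X$ in independent standard Gaussian noise.*

*Proof.* Let $h_k$ be the $k$th row of $\mathbf H$, and fix the time-sharing variable. The posterior precision of $\mathbf X$ is $\mathbf J=\mathbf I+\sum_k\Omega_k$, where $0\preceq\Omega_k\preceq P^2h_k^{\mathsf T}h_k+\mathbf I$.

Put $\omega_k=h_k\Omega_kh_k^{\mathsf T}/\|h_k\|^4$. Splitting $x$ along $h_k$ and its orthogonal complement gives
$$\big|\,\|\Omega_k^{1/2}x\|-\sqrt{\omega_k}\,|h_kx|\,\big|\le\|x\| .$$
Thus $\mathbf J$ is within constant factors of $\mathbf I+\sum_k\omega_kh_k^{\mathsf T}h_k$.

Let $\omega$ be the $d$th largest $\omega_k$. Any $d$ rows of $\mathbf H$ are independent, so $\mathbf J\succeq c(1+\omega)\mathbf I$. A unit vector $x$ annihilated by the $d-1$ rows of largest weight has $|x_1|\ge c$, because all minors of $\mathbf H$ are nonzero. Hence
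$$(\mathbf J^{-1})_{11}\ge\frac{x_1^2}{x^{\mathsf T}\mathbf Jx}\ge\frac{c'}{1+\omega}.$$
The sum rate is at least $\frac12\log|\mathbf J|\ge-\frac d2\log(\mathbf J^{-1})_{11}-C$. Jensen's inequality extends this bound to time-sharing. ∎

**Remark 3.** With the extra observations, each agent has a sufficient statistic $\mathbf X+\tilde{\mathbf N}_k$ with positive definite noise covariance. After multiplying $X_i$ by $P^{\alpha_i}$, the distortion requirement says that the trace of the error matrix is at most $P^{o(1)}$. Gaussian test channels are therefore suboptimal under a trace constraint as well, already for $d=2$, $K=3$ and $\alpha=(1,0)$. This is incompatible with the characterization stated in [6].

### C. Multiple Antennas and the Cut-Set Bound

Take three agents with two antennas each, and a single level with one demanded and three interfering components. Any two agents determine the source, so the cut-set bounds are $r_k+r_l\ge1$ for $k\ne l$. They allow the sum $3/2$.

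The interference row spaces of the agents are three planes in general position in $\mathbb R^3$. Every selection thus satisfies $\sum_k\dim U_k\le2\dim(U\mathbf H_{\mathcal I})$, so its yield is at most $\frac12\sum_k\dim U_k$. Equality is attained, with yield one, by selecting the line common to two of the planes. By Theorem 1, the optimal sum is $2$.

## Appendix I: Proof of the Converse of Theorem 1

### A. Three Lemmas

**Lemma 1.** *Let $\mathbb F_j$ be the field of real numbers that are algebraic over $\mathbb Q(\mathbf H_{\mathcal I_j})$.*

*(a) For each selection at level $j$, there is one with the same dimensions and yield whose spaces $U_k$ have bases over $\mathbb F_j$.*

*(b) If $\mathbf V\in\mathbb F_j^{q\times n_y}$ has rank $q$ and $\mathcal T\subseteq\mathcal D_j$, then $\mathbf V\mathbf H_{\mathcal T}$ has rank $\min(q,|\mathcal T|)$.*

*Proof.* The existence of bases with the prescribed supports and ranks is a first-order statement with parameters in the real closed field $\mathbb F_j$. By the Tarski–Seidenberg transfer principle, it holds over $\mathbb F_j$ if it holds over $\mathbb R$. This proves (a).

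For (b), some maximal minor of $\mathbf V\mathbf H_{\mathcal T}$ is a nonzero polynomial over $\mathbb F_j$ in the entries of $\mathbf H_{\mathcal T}$. By genericity, these entries are algebraically independent over $\mathbb F_j$. ∎

**Lemma 2.** *Let $\varphi$ be a function on the subspaces of a finite-dimensional space $E$. Suppose that $\varphi(0)=0$, that*
$$\varphi(W+W')+\varphi(W\cap W')\le\varphi(W)+\varphi(W'),$$
*and that $0\le\varphi(W')-\varphi(W)\le\dim(W'/W)$ whenever $W\subseteq W'$. Then, for subspaces $W_1,\dots,W_K$ and weights $w\in\mathbb R_+^K$,*
$$\varphi(E)-\sum_kw_k\varphi(W_k)\le\max_Wv_w(W),$$
*where*
$$v_w(W)=\dim(E/W)-\sum_kw_k\dim\big((W_k+W)/W\big).$$

*Proof.* We use induction on $\dim E$, the case $E=0$ being trivial. The set
$$\{(w,\gamma):w\ge0,\ \gamma\ge v_w(W)\text{ for all }W\}$$
is a polyhedron in the nonnegative orthant. The linear function $\gamma+\sum_kw_k\varphi(W_k)$ has nonnegative coefficients, so it attains its minimum at a vertex. It suffices to show that it is at least $\varphi(E)$ at each vertex.

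Suppose first that $\gamma=v_w(W)$ for some $W\ne0,E$. Apply the induction hypothesis to $E/W$, with the function $\varphi(\cdot)-\varphi(W)$. This gives
$$\varphi(E)-\varphi(W)\le\gamma+\sum_kw_k[\varphi(W_k+W)-\varphi(W)].$$
Next apply it to $W$, with the subspaces $W_k\cap W$. The value assigned there to $W'\subseteq W$ is $v_w(W')-v_w(W)\le0$. Hence $\varphi(W)\le\sum_kw_k\varphi(W_k\cap W)$. Adding the two inequalities and using submodularity proves the claim.

Otherwise, at most two subspace constraints are tight. A vertex has at least $K+1$ tight constraints, so at most one weight, say $w_1$, is nonzero. We have
$$\varphi(E)-w_1\varphi(W_1)\le\dim(E/W_1)+(1-w_1)\varphi(W_1).$$
The right side is at most $v_w(0)$ if $w_1\le1$, and at most $v_w(W_1)$ if $w_1\ge1$. ∎

Fix $\mu\in\mathbb R_+^K$. For $p\ge0$ and selections at level $j$, define
$$\Phi_j(U)=p\,e_j(U)-\sum_k\mu_k\dim U_k,\qquad g_j(p)=\max_U\Phi_j(U).$$
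The function $g_j$ is convex and piecewise linear. Its right derivative $q_j(p)$ is the largest yield of a maximizer. When $\mathcal G_j$ is nonempty, linear programming duality gives
$$\min_{r\in\mathcal G_j}\mu\cdot r=\max_{p\ge0}\,[\,pm_j-g_j(p)\,]. \tag{2}$$

The multiplier $p$ is the price of one unit of yield. The next lemma will let us choose optimal prices that do not decrease toward finer levels.

**Lemma 3.** *If $i<j$ and $q_j(p)>m_j$, then $q_i(p)>m_i$.*

*Proof.* Selections are closed under sums and intersections. The yield is supermodular and each $\dim U_k$ is modular, so the sum of two maximizers is a maximizer. Let $U$ and $U'$ be the largest maximizers of $\Phi_i$ and $\Phi_j$. Their yields are $q_i(p)$ and $q_j(p)$.

Lemma 1(a) gives a maximizer of $\Phi_i$ over $\mathbb F_i$ with the same dimension as $U$. It must equal $U$, so $U$ has a basis over $\mathbb F_i$.

We have $\mathcal A_j\subseteq\mathcal A_i$ and $\mathcal I_i\subseteq\mathcal I_j$. For a selection $V$ at level $j$, the difference $e_i(V)-e_j(V)$ is the rank of $u\mapsto u\mathbf H_{\mathcal I_j}$ on $\{u\in V:u\mathbf H_{\mathcal I_i}=0\}$. This rank is nondecreasing in $V$. Therefore
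$$\Phi_i(U+U')-\Phi_i(U)\ge\Phi_i(U')-\Phi_i(U\cap U')\ge\Phi_j(U')-\Phi_j(U\cap U')\ge0 .$$
It follows that $U'\subseteq U$.

Put $\mathcal T=\mathcal D_i\cap\mathcal I_j$. Since $\mathcal D_i\subseteq\mathcal D_j\cup\mathcal I_j$, we have $|\mathcal T|\ge m_i-m_j$. The space $\{u\in U:u\mathbf H_{\mathcal I_i}=0\}$ has dimension $q_i(p)$ and a basis over $\mathbb F_i$. By Lemma 1(b), its subspace on which $u\mathbf H_{\mathcal T}=0$ has dimension $(q_i(p)-|\mathcal T|)^+$.

That subspace contains $\{u\in U':u\mathbf H_{\mathcal I_j}=0\}$, so $q_j(p)\le(q_i(p)-|\mathcal T|)^+$. If $q_j(p)>m_j$, then $q_i(p)>m_j+|\mathcal T|\ge m_i$. ∎

### B. Splitting a Code into Levels

Take $r\in\mathcal G^\star$ and a corresponding sequence of codes with $P\to\infty$. All random variables below are blocks of length $n$. Constants in $O(n)$ depend on neither $P$ nor the code.

For a quantity $f=O(n\log P)$, let $\langle f\rangle$ be the limit of $f/(n\log P)$ along one fixed free ultrafilter. This lets us take limits for all subspaces at once.

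Let $\mathbf G_0,\dots,\mathbf G_J$ be standard Gaussian, independent of each other and of everything else. Define
$$\mathbf T_j=P^{-t_j}\mathbf X+\mathbf G_j,\qquad \mathbf T_{<j}=(\mathbf T_0,\dots,\mathbf T_{j-1}),$$
$$\rho_{kj}=\langle I(M_k;\mathbf T_j|\mathbf T_{<j})\rangle,\qquad \sigma_j=\sum_k\rho_{kj}-\langle I(M;\mathbf T_j|\mathbf T_{<j})\rangle .$$
The chain rule gives
$$\sum_{j=1}^J\rho_{kj}\le r_k. \tag{3}$$

The messages are conditionally independent given $\mathbf X$. Thus
$$I(M;\mathbf T_j,\dots,\mathbf T_J|\mathbf T_{<j})\le I(M;\mathbf X|\mathbf T_{<j})\le\sum_kI(M_k;\mathbf X|\mathbf T_{<j}).$$
Every $c_\nu$ is at least $t_J$, so $I(\mathbf Y_k;\mathbf X|\mathbf T_0,\dots,\mathbf T_J)=O(n)$. The $k$th term on the right therefore has limit $\sum_{i\ge j}\rho_{ki}$. We obtain
$$\sum_{i\ge j}\sigma_i\ge0\qquad\text{for every }j. \tag{4}$$

### C. The Bound at One Level

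We show that, for every $j$ and $p\ge0$,
$$\sum_k\mu_k\rho_{kj}\ge\ell_j\,[\,pm_j-g_j(p)\,]+p\,\sigma_j. \tag{5}$$

Fix $j$ and drop it from $\ell_j,m_j,s_j,\mathcal I_j,\mathcal D_j$. Let $\mathbf T'$ consist of the coordinates of $\mathbf T_j$ in $\mathcal I$, and let $\mathbf T''$ consist of the others. For a subspace $W\subseteq E=\mathbb R^{\mathcal I}$ with basis matrix $\mathbf F_W$, put
$$\varphi(W)=\ell^{-1}\big\langle h(\mathbf F_W\mathbf T'\,|\,M,\mathbf T_{<j},\mathbf T'')\big\rangle .$$

A change of basis alters the entropy by $O(n)$, so $\varphi$ is well defined. It is submodular because conditioning reduces entropy. Adjoining $q$ independent rows changes the entropy by at least $-O(n)$, as one sees by conditioning also on $\mathbf X$. It changes the entropy by at most $nq\ell\log P+O(n)$, as one sees by conditioning only on $\mathbf T_{j-1}$. So $\varphi$ satisfies the hypotheses of Lemma 2.

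*All messages together.* The variance of $X_i$ given $\mathbf T_{<j}$ is of order $P^{2\min(a_i,t_{j-1})}$. Hence
$$\langle h(\mathbf T_j|\mathbf T_{<j})\rangle=\ell(m+s).$$
Each $i\notin\mathcal I$ has $b_i\le t_j$, so the distortion constraint gives $\langle h(\mathbf T''|M)\rangle\le0$. It follows that
$$\langle I(M;\mathbf T_j|\mathbf T_{<j})\rangle\ge\ell\,[\,m+s-\varphi(E)\,]. \tag{6}$$

*One message.* Let $n_k$ be the number of usable antennas of agent $k$. Let $W_k\subseteq E$ be spanned by their rows in $\mathbf H_{\mathcal I}$. Choose usable rows $\mathbf F$ of $\mathbf H$, belonging to agent $k$, whose restrictions to $\mathcal I$ form a basis of $W_k$.

Complete $\mathbf F$ to an invertible matrix and apply the chain rule. Condition further on $(M,\mathbf T'')$ in the first term and on $\mathbf Y_k$ in the second. This gives
$$h(\mathbf T_j|\mathbf T_{<j},M_k)\ge h(\mathbf F\mathbf T_j|\mathbf T_{<j},M,\mathbf T'')+h(\mathbf T_j|\mathbf T_{<j},\mathbf Y_k)-h(\mathbf F\mathbf T_j|\mathbf T_{<j},\mathbf Y_k)-O(n).$$
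The first term has limit $\ell\varphi(W_k)$. The third is $O(n)$, since usable antennas have $c_\nu\le t_j$.

For the second term, consider the vectors supported on $\mathcal D\cup\mathcal I$ that are annihilated by the usable rows of agent $k$. They form a space of dimension at least $m+s-n_k$. On this space, the precision matrix of $\mathbf X$ given $(\mathbf T_{<j},\mathbf Y_k)$ has quadratic form at most $CP^{-2t_{j-1}}\|x\|^2$. Indeed, $a_i\ge t_{j-1}$ on $\mathcal D\cup\mathcal I$, and $c_\nu\ge t_{j-1}$ for unusable antennas.

By the min–max principle, the conditional covariance has at least $m+s-n_k$ eigenvalues that are at least $P^{2t_{j-1}}/C$. The second term therefore has limit at least $\ell(m+s-n_k)$. Consequently,
$$0\le\rho_{kj}\le\ell\,[\,n_k-\varphi(W_k)\,]. \tag{7}$$

*Applying Lemma 2.* Inequality (5) is trivial for $p=0$. For $p>0$, set $w_k=(1-\mu_k/p)^+$. By (6), (7) and Lemma 2, there is a subspace $W$ such that
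$$\begin{aligned}
pm+\frac{p\sigma_j-\sum_k\mu_k\rho_{kj}}{\ell}
&\le p\Big[\sum_kw_k\big(n_k-\varphi(W_k)\big)-s+\varphi(E)\Big]\\
&\le p\Big[\sum_kw_k\Big(n_k-\dim\frac{W_k+W}{W}\Big)-\dim W\Big].
\end{aligned}$$

When $w_k>0$, let $U_k$ consist of the vectors $u$, supported on the usable antennas of agent $k$, with $u\mathbf H_{\mathcal I}\in W$. Its dimension is $n_k-\dim((W_k+W)/W)$. When $w_k=0$, let $U_k=0$. Then $e_j(U)\ge\sum_k\dim U_k-\dim W$. The last displayed expression is thus at most $\Phi_j(U)\le g_j(p)$, which proves (5).

### D. Combining the Levels

First we show that no $\mathcal G_j$ is empty. Take $\mu=0$ and $p=1$. Then $g_i(1)=q_i(1)$ is the largest yield at level $i$, and (5) reads $\sigma_i\le\ell_i(q_i(1)-m_i)$. If $\mathcal G_j$ were empty, then $q_j(1)<m_j$. Lemma 3 would give $q_i(1)\le m_i$ for all $i>j$, contradicting (4).

Now let $\mu\ge0$ be arbitrary, and put
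$$p_j=\max_{i\le j}\ \min\{p\ge0:\ q_i(p)\ge m_i\},\qquad p_0=0 .$$
This sequence is nondecreasing. For $p\ge p_j$ we have $q_j(p)\ge m_j$. For $p<p_j$, some $i\le j$ has $q_i(p)<m_i$, and so $q_j(p)\le m_j$ by Lemma 3. Hence $p_j$ attains the maximum in (2).

Sum (5) over $j$ with $p=p_j$, use (3), and sum by parts:
$$\mu\cdot r\ge\sum_j\ell_j\min_{r'\in\mathcal G_j}\mu\cdot r'+\sum_j(p_j-p_{j-1})\sum_{i\ge j}\sigma_i .$$
The last sum is nonnegative by (4). The set $\sum_j\ell_j\mathcal G_j$ is an upward closed polyhedron and $\mu\ge0$ was arbitrary, so it contains $r$. ∎

## Appendix II: Proof of the Direct Part of Theorem 1

### A. A Code for One Level

In this appendix, vector norms are maximum norms. The rows of the matrices in the next lemma are partitioned among the agents, and $e(U)=\dim\{u\in U:u\mathbf B=0\}$.

**Lemma 4.** *Let $\mathbb F\subseteq\mathbb R$ be a field, $\mathbf B\in\mathbb F^{N\times s}$ and $\mathbf A\in\mathbb R^{N\times m}$, with $m\ge1$. Assume:*

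*(G) If $q\le m$ and $v_1,\dots,v_q\in\mathbb F^N$ are independent with $v_i\mathbf B=0$, then $v_1\mathbf A,\dots,v_q\mathbf A$ are independent over $\mathbb R$.*

*Suppose that finitely many selections $U^l$ with bases over $\mathbb F$, and probabilities $\pi_l$, satisfy*
$$\sum_l\pi_l\dim U_k^l\le r_k,\qquad\sum_l\pi_le(U^l)\ge m .$$

*Then for each $\epsilon>0$ there is a constant $C$ with the following property. For all large $Q$, there are measurable maps $\psi_k$, with at most $Q^{r_k+\epsilon}$ values, such that whenever*
$$y=\mathbf Ax+\mathbf B\xi+w,\qquad y'=\mathbf Ax'+\mathbf B\xi'+w',\qquad\|w\|,\|w'\|\le1,\qquad\|x-x'\|\le Q,$$
*and $\psi_k(y_k)=\psi_k(y_k')$ for all $k$, we have $\|x-x'\|\le C$.*

*Proof.* Fix $0<\eta\le1/3$.

*Step 1: nearly invariant multipliers.* Let $(u_{lb})_b$ be the union of bases of $U^l_1,\dots,U^l_K$ over $\mathbb F$. Choose a basis of $\{u\in U^l:u\mathbf B=0\}$ of the form
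$$v_{la}=\sum_b\gamma_{lab}u_{lb},\qquad\gamma_{lab}\in\mathbb F,\qquad 1\le a\le e_l:=e(U^l).$$

Let $\Lambda_q$ be the additive group generated by the monomials of degree at most $q$ in the $\gamma_{lab}$. Its rank is positive and grows at most polynomially in $q$. So for some $q$, the ranks $f$ of $\Lambda_q$ and $f'$ of $\Lambda_{q+1}$ satisfy $f'\le(1+\eta)f$.

Let $(\beta_i)$ and $(\beta'_i)$ be $\mathbb Z$-bases of these two groups. The $\beta_i$ are independent over $\mathbb Q$. Each $\beta_i\gamma_{lab}$ is an integer combination of the $\beta'_{i'}$.

*Step 2: probes.* Let $G$ be a large integer and let $\theta$ be uniform on $[0,1/G]$. A *probe of type $l$* consists of the numbers
$$\lfloor G\,\theta\beta'_i\,u_{lb}y\rfloor \bmod G\qquad\text{for all }i,b .$$
Each number can be computed by a single agent. The probe costs agent $k$ at most $f'\dim U^l_k\,\log G$ bits.

Suppose that $y$ and $y'$ agree on this probe. Then $\|\theta\beta'_iu_{lb}(y-y')\|_{\mathbb T}\le1/G$. Taking integer combinations gives $\|\theta\beta_iv_{la}(y-y')\|_{\mathbb T}=O(1/G)$.

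Let $z\in\mathbb Z^m$ be nearest to $x-x'$. Since $v_{la}\mathbf B=0$, we have $v_{la}(y-y')=v_{la}\mathbf Az+O(1)$. As $\theta\le1/G$,
$$\|\theta\beta_iv_{la}\mathbf Az\|_{\mathbb T}\le C_0/G\qquad\text{for all }i,a, \tag{8}$$
where the integer $C_0$ does not depend on $G$. Take $G=2C_0L$ for an integer $L$. We say that $z$ *survives* the probe if (8) holds.

*Step 3: the survival probability.* The Fejér kernel $\sum_{|h|<L}(1-|h|/L)e^{2\pi\mathrm ihx}$ is nonnegative. It is at least $L/3$ when $\|x\|_{\mathbb T}\le1/(2L)$.

For $h\in\mathbb Z^{f\times e_l}$ with $\|h\|<L$, put $v_l(h)=\sum_{i,a}h_{ia}\beta_iv_{la}$. This vector lies in $\mathbb F^N$ and annihilates $\mathbf B$. Bound the indicator of (8) by a product of Fejér kernels and integrate over $\theta$:
$$\Pr\{z\text{ survives}\}\le(3/L)^{fe_l}\sum_h\min\Big(1,\frac G{|v_l(h)\mathbf Az|}\Big). \tag{9}$$

Call $v_l(h)$ *resonant* for $z$ if $|v_l(h)\mathbf Az|\le G(2L)^{fN}$. The nonresonant terms contribute at most $1$ to the sum in (9). Let $\kappa=\kappa(z)$ be the dimension of the span of all resonant vectors, of all types.

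For a given $l$, the coefficient vectors $(\sum_ih_{ia}\beta_i)_a$ of the resonant terms lie in a real subspace of dimension at most $\kappa$. They are therefore determined by a fixed set of at most $\kappa$ coordinates. Each coordinate has at most $(2L)^f$ values. The coefficient vector also determines $h$, because the $\beta_i$ are independent over $\mathbb Q$.

So there are at most $(2L)^{f\kappa}$ resonant terms, and the right side of (9) is at most $2\cdot6^{fN}L^{-f(e_l-\kappa)}$. Fix $L$ so large that $2\cdot6^{fN}\le L^{f\eta}$ and $G\le L^{1+\eta}$. Then
$$\Pr\{z\text{ survives a probe of type }l\}\le\min\big(1,L^{-f(e_l-\kappa-\eta)}\big).$$

*Step 4: the union bound.* Use $\lceil\pi_lT\rceil$ independent probes of type $l$, where
$$T=\frac{(1+3\eta)\log Q}{f\log L}.$$
If $\kappa(z)=\kappa\le m-1$, then $z$ survives all of them with probability at most
$$Q^{-(1+3\eta)(m-\kappa-\eta)}\le Q^{-(m-\kappa)-\eta}.$$

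The vectors $v_l(h)$ form a finite set that does not depend on $Q$. By (G), a point with $\kappa(z)=\kappa<m$ is within bounded distance of one of finitely many subspaces of codimension $\kappa$. There are $O(Q^{m-\kappa})$ such integer points with $\|z\|\le Q+1$.

The expected number of survivors among all these points is thus $O(Q^{-\eta})$. For large $Q$, fix the probes so that there are none. Every remaining survivor with $\|z\|\le Q+1$ has $\kappa(z)\ge m$, and (G) then bounds $\|z\|$ by a constant.

Agent $k$ sends at most $(1+3\eta)(1+\eta)^2r_k\log Q+O(1)$ bits. Taking $\eta$ small completes the proof. ∎

### B. Decoding from Coarse to Fine

Let $r=\sum_j\ell_jr^{(j)}$ with $r^{(j)}\in\mathcal G_j$, and fix $\epsilon>0$. At each level with $m_j\ge1$, let $\mathbf A$ and $\mathbf B$ be the usable rows of $\mathbf H_{\mathcal D_j}$ and $\mathbf H_{\mathcal I_j}$. By Lemma 1, the hypotheses of Lemma 4 hold with $\mathbb F=\mathbb F_j$ and rates $r^{(j)}$. Let $C\ge1$ be at least as large as each of the resulting constants.

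Put $\Delta_j=P^{t_j}\log^2P$. At level $j$, the agents apply the maps of Lemma 4, with $Q=2CP^{\ell_j}$, to their usable observations divided by $\Delta_j$.

Let $\mathcal E$ be the event that $|X_i|\le P^{a_i}\log P$ and $|N_\nu|\le P^{c_\nu}\log P$ for all $i,\nu$. Components outside $\mathcal D_j\cup\mathcal I_j$ have $a_i\le t_j$. So on $\mathcal E$, and for large $P$, the scaled observations have the form $\mathbf Ax+\mathbf B\xi+w$, with $x=\mathbf X_{\mathcal D_j}/\Delta_j$ and $\|w\|\le1$.

The decoder starts with all estimates equal to zero and proceeds through $j=1,\dots,J$. On $\mathcal E$, each $X_i$ with $i\in\mathcal D_j$ is already known to within $C\Delta_{j-1}$. Indeed, either $a_i=t_{j-1}$, or $X_i$ was decoded at level $j-1$.

Within this distance of its current estimate, the decoder chooses a value of $\mathbf X_{\mathcal D_j}$ that is consistent with the messages for some $\xi$ and some $\|w\|\le1$. It keeps the old estimate if there is no such value. By Lemma 4, the new error on $\mathcal E$ is at most $C\Delta_j$.

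On $\mathcal E$, the final error in $X_i$ is therefore at most $CP^{b_i}\log^2P$. The estimates are always bounded by a power of $P$, and $\Pr(\mathcal E^c)$ decays faster than every power of $P$. Thus the mean square error is at most $P^{2b_i+o(1)}$.

The rates are at most $(r_k+\epsilon\sum_j\ell_j)\log P+O(1)$. Letting $\epsilon\to0$ slowly with $P$ gives $r\in\mathcal G^\star$. ∎

## Appendix III: Proof of Theorem 2

By orthogonality, estimating $\mathbf X$ with error matrix at most $\mathbf D$ is equivalent to estimating $\mathbf Z$ with error matrix at most $\mathbf I$. Write $\mathbf Z=\mathbf Z_1+\mathbf Z_2$, with $\mathbf Z_k$ linear in $\mathbf Y_k$. Let $\mathbf Z'$ be $\mathbf Z$ plus independent standard Gaussian noise. Put $L_k=\frac12\log|\Gamma_k|$, and let $L_{12}$ be the sum-rate threshold in $\mathcal P$.

*Converse.* The distortion constraint gives $h(\mathbf Z'^n|M)\le\frac n2\log|4\pi e\mathbf I|$. Hence
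$$R_1\ge\tfrac1nI(\mathbf Z'^n;M_1|\mathbf Y_2^n)\ge L_1-d/2,$$
and similarly for $R_2$.

In canonical coordinates, $(\mathbf Y_1,\mathbf Y_2)$ consists of independent standardized pairs with correlations $\varrho\in[0,1]$, together with unpaired independent coordinates. Write the members of each pair as $\sqrt\varrho\,G+\sqrt{1-\varrho}\,G_k$, with $G,G_1,G_2$ independent and standard. Let $\mathbf G$ collect the common terms $G$.

Then $\mathbf Y_1$ and $\mathbf Y_2$ are independent given $\mathbf G$. Since $\frac12(1-\varrho^2)\le1-\varrho\le1-\varrho^2$,
$$\tfrac12\Gamma_k\preceq\mathbf I+\operatorname{Cov}(\mathbf Z_k|\mathbf G)\preceq\Gamma_k .$$
It follows that
$$H(M_1|\mathbf G^n)\ge I(\mathbf Z'^n;M_1|\mathbf G^n,\mathbf Y_2^n)\ge n(L_1-d),$$
and similarly for $M_2$. Also,
$$I(M;\mathbf G^n)\ge I(M;\mathbf Z'^n)-I(\mathbf Z^n;\mathbf Z'^n|\mathbf G^n)\ge n\big(L_0-\tfrac d2-\tfrac12\log|\Gamma_1+\Gamma_2|\big).$$
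The three quantities $H(M_1|\mathbf G^n)$, $H(M_2|\mathbf G^n)$ and $I(M;\mathbf G^n)$ sum to $H(M)$. Therefore $R_1+R_2\ge L_{12}-5d/2$.

*Direct part.* The first stage is Berger–Tung coding with
$$\mathbf U_1=\mathbb E[\mathbf Z|\mathbf Y_1]+\mathcal N(0,\Gamma_2),\qquad\mathbf U_2=\mathbb E[\mathbf Z|\mathbf Y_2]+\mathcal N(0,\Gamma_1).$$
Write $\mathbf U=(\mathbf U_1,\mathbf U_2)$. It suffices that the rates exceed $I(\mathbf Y_1;\mathbf U_1|\mathbf U_2)$ and $I(\mathbf Y_2;\mathbf U_2|\mathbf U_1)$, and that their sum exceed $I(\mathbf Y_1,\mathbf Y_2;\mathbf U)$. The first-stage messages $M'$ then give an estimate of $\mathbf Z$ with error matrix at most $\operatorname{Cov}(\mathbf Z|\mathbf U)+\mathbf I/4$; see, e.g., [4].

In the second stage, agent $k$ rounds each coordinate of $\mathbf Z_k$ to an adjacent integer, randomly, independently and without bias. Let $\mathbf V$ be the sum of the two rounded vectors. Its error relative to $\mathbf Z$ has covariance at most $\mathbf I/2$ and is uncorrelated with the first-stage error.

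Add uniform noise on the unit cube and use the Gaussian entropy bound. Since $\frac14+\frac12+\frac1{12}<1$,
$$\tfrac1nH(\mathbf V^n|M')<h(\mathbf Z'|\mathbf U).$$
Körner–Marton coding with side information [7], [12], applied across many blocks, thus conveys $\mathbf V$ at an extra rate $h(\mathbf Z'|\mathbf U)$ per agent. To apply it, truncate the rounded vectors and embed them in a large prime field. This changes the entropy and the distortion arbitrarily little. The randomness is removed by time-sharing among finitely many realizations.

It remains to bound the total rates. We have $\operatorname{Cov}(\mathbf U_1-\mathbf Z')=2\Gamma_2$ and $\operatorname{Cov}(\mathbf U_2-\mathbf Z')=2\Gamma_1$. So $I(\mathbf Y_1;\mathbf U_1|\mathbf Z',\mathbf U_2)\le d/2$ and $I(\mathbf Y_1,\mathbf Y_2;\mathbf U|\mathbf Z')\le d$. Hence
$$I(\mathbf Y_1;\mathbf U_1|\mathbf U_2)+h(\mathbf Z'|\mathbf U)\le h(\mathbf Z'|\mathbf U_2)+d/2\le L_1+3.1d,$$
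and similarly for agent 2.

Put $\mathbf J=\Gamma_1^{-1}+\Gamma_2^{-1}$. The estimate $\mathbf J^{-1}(\Gamma_2^{-1}\mathbf U_1+\Gamma_1^{-1}\mathbf U_2)$ of $\mathbf Z'$ has error covariance at most $4\mathbf J^{-1}$. Therefore
$$I(\mathbf Y_1,\mathbf Y_2;\mathbf U)+2h(\mathbf Z'|\mathbf U)\le h(\mathbf Z')+h(\mathbf Z'|\mathbf U)+d\le L_{12}+6.1d .$$
Adding $4d$ to each rate of a pair in $\mathcal P$ meets all three requirements strictly. ∎

## Appendix IV: Proof of Theorem 3

The variance of $X$ given any single $Y_k$ is bounded away from zero. So any two rate exponents sum to at least $1$, and $r_\Sigma(\lambda)\ge3/2$.

Suppose that $\lambda$ is irrational. Condition (G) holds with $\mathbb F=\mathbb Q$, $\mathbf B=(1,1,1)^{\mathsf T}$ and $\mathbf A=(0,1,\lambda)^{\mathsf T}$. The full selection has yield $2$. Use it with probability $1/2$, and use the zero selection otherwise. Appendix II then achieves $r=(\frac12,\frac12,\frac12)$.

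Now let $\lambda$ be rational. We use the following inequality of Wu, Shamai and Verdú [24, Appendix E]. If $A,B$ are independent variables of finite entropy in an abelian group, and $p,q$ are nonzero integers, then
$$H(pA+qB)-H(A+B)\le\tau\,[\,2H(A+B)-H(A)-H(B)\,], \tag{10}$$
where $\tau=7\lfloor\log|p|\rfloor+7\lfloor\log|q|\rfloor+2$.

Take a sequence of codes with exponents $r$, and relabel the agents so that $r_3$ is smallest. Put $V_k=S+\lambda_kX$. By rationality, there are integers $p,q$, with $p$, $q$ and $p+q$ nonzero, such that
$$(p+q)V_3=pV_1+qV_2 .$$
Choose a Gaussian variable $G$, independent of the noises, given which $V_1$ and $V_2$ are independent with positive variances. Define
$$A=\lfloor PV_1^n\rfloor,\qquad B=\lfloor PV_2^n\rfloor,\qquad \Xi=(G^n,M_1,M_2).$$
Then $A$ and $B$ are independent given $\Xi$. In the notation of Appendix I,
$$\eta:=\langle H(A|\Xi)+H(B|\Xi)\rangle\ge2-r_1-r_2 .$$

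Each coordinate of $A-B$ is within $1$ of the corresponding coordinate of $P(\lambda_1-\lambda_2)X^n$. The distortion constraint thus gives $\langle H(A-B|M)\rangle=0$, and so
$$\delta:=\langle H(A-B|\Xi)\rangle\le r_3 .$$

Put $\zeta=pA+qB$. The vector $PY_3^n-\zeta/(p+q)$ has bounded second moment per coordinate, and $N_3^n$ is independent of $(V_3^n,A,B,\Xi)$. Hence $I(A,B;Y_3^n|\Xi,\zeta)=O(n)$, and
$$H(A-B|\Xi,\zeta)\le H(A-B|M)+O(n).$$
The pair $(A-B,\zeta)$ determines $(A,B)$. It follows that $\langle H(\zeta|\Xi)\rangle=\eta$.

Apply (10), conditionally on $\Xi$, to $A$ and $-B$ with coefficients $p$ and $-q$. This gives $(1+\tau)\eta\le(1+2\tau)\delta$, and therefore
$$(1+\tau)(2-r_1-r_2)\le(1+2\tau)r_3 .$$
Since $r_3\le(r_1+r_2+r_3)/3$, we conclude that
$$r_1+r_2+r_3\ge\frac32+\frac3{6+8\tau}.\qquad∎$$
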